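\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\rU}{\mathring{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\be}{{\bm\epsilon}}
\newcommand{\ue}{{\underline{\bm\epsilon}}}
\newcommand{\ove}{{\overline{\bm\epsilon}}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\mathfrak{tr}}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\fc}{\mathfrak{c}}
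\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Oh}{\widehat{\mathcal O}_{\rm osc}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title[The quantum affine spin-oscillator correspondence]
{A short proof of the quantum affine spin-oscillator correspondence in types $C$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon, Lee and Okado constructed irreducible representations of quantum affine orthosymplectic superalgebras whose truncations are $q$-oscillator representations of type $C^{(1)}$ (resp.\ $D^{(1)}$) and finite-dimensional representations of type $D^{(1)}$ (resp.\ $C^{(1)}$). We give a shorter proof of their theorem, including the spectral decomposition of the $R$ matrices, which treats both cases together. The main tool is the deletion of one letter from the parity sequence. We use neither classical limits of supermodules, nor super duality, nor the presentation theorem for quantum affine superalgebras, nor formulas for highest weight vectors in tensor products.
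\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The spin representations of $\mathfrak{so}_{2m+2}$ and the oscillator representations of $\mathfrak{sp}_{2m}$ generate tensor categories with matching fusion rules, because both Lie algebras are Howe dual to orthogonal groups \cite{Ho}. Duality with symplectic groups gives a second correspondence, with the types $C$ and $D$ exchanged. Super duality \cite{CLW} accounts for both by means of an orthosymplectic Lie superalgebra.

It was noticed in \cite{KwO} that the $R$ matrices for spin representations \cite{Ok} and for $q$-oscillator representations \cite{KO} have the same eigenvalues. Kwon, Lee and Okado \cite{KLO} explained this by lifting both correspondences to quantum affine algebras. The aim of this paper is to give a simpler proof of their main theorem.

\subsection{}
Let us state the theorem. Fix $m\ge 2$, put $\tq=-q^{-1}$, and choose one of two types:
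\[
\begin{array}{c|cccccc}
\text{type}& p & r & G_\ell & L & \U_{\ue} & \U_{\ove}\\ \hline
\fc & 1 & 1 & O_\ell & \{0,1\} & U_q(C_m^{(1)}) & U_{\tq}(D_{m+1}^{(1)})\\
\fd & 0 & 2 & Sp_{2\ell} & \Z_+ & U_q(D_{m+1}^{(1)}) & U_{\tq}(C_m^{(1)})
\end{array}
\]
Let $\be=(p,1-p,p,\dots,p)$ be the alternating sequence of length $2m+1$, and let $\ue$ and $\ove$ consist of its $0$'s and of its $1$'s. Let $\U_\be$ be the generalized quantum group of affine type $D$ attached to $\be$.

The irreducible $G_\ell$-modules are labelled by the set $\mathcal P(G_\ell)$ of partitions $\la$ with $\la'_1+\la'_2\le \ell$ (type $\fc$) or $\la'_1\le\ell$ (type $\fd$). We write $d^\la$ for their dimensions. For a sequence $\e$ with $B$ entries $0$ and $F$ entries $1$, let $\cP_\e$ be the set of partitions with $\la_{B+1}\le F$.

For $\e=\be,\ue,\ove$, we recall below the Fock space $\WW_\e$ and the irreducible highest weight modules $\V^\la_\e$ over the finite type subalgebra of $\U_\e$. We also recall the category $\Oh(\e)$ of $\U_\e$-modules which restrict to sums of the $\V^\la_\e$, and the fundamental representations $\W_{l,\e}(x)$ for $l\in L$. For $l_1,l_2\in L$, put
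\[
\mathcal Z^{l_1,l_2}=
\begin{cases}
\{\,q^{2|l_1-l_2|+4i-2}\mid i\ge1\,\} & \text{in type }\fc,\\
\{\,q^{|l_1-l_2|+2i}\mid i\ge1\,\}\setminus\{q^{l_1+l_2+2}\} & \text{in type }\fd.
\end{cases}
\]
Let $\mathcal P^+$ be the set of pairs $\bm\la=((l_1,\dots,l_\ell),(c_1,\dots,c_\ell))$, with $l_i\in L$ and nonzero scalars $c_i$, such that $c_i/c_j\notin\mathcal Z^{l_i,l_j}$ for $i<j$.

\begin{thm}[\cite{KLO}]\label{thm:main}
Let $\e\in\{\be,\ue,\ove\}$ and $\e'\in\{\ue,\ove\}$.
\begin{enumerate}
\item Over the finite type subalgebra, $\WW_\e^{\ot\ell}\cong\bigoplus_{\la\in\mathcal P(G_\ell)\cap\cP_\e}(\V^\la_\e)^{\oplus d^\la}$. The category $\Oh(\e)$ is closed under subquotients and tensor products.
\item Truncation is an exact monoidal functor $\tr_{\e'}:\Oh(\be)\to\Oh(\e')$. It sends $\V^\la_\be$ to $\V^\la_{\e'}$ if $\la\in\cP_{\e'}$, and to $0$ otherwise.
\item The normalized $R$ matrix on $\W_{l_1,\e}(z)\ot\W_{l_2,\e}(1)$ commutes with truncation. Its eigenvalues are given in Theorem \ref{thm:spectral}. They do not depend on $\e$, and their poles lie in $\mathcal Z^{l_1,l_2}$.
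\item For $\bm\la\in\mathcal P^+$, let $\W_\e(\bm\la)$ be the image of the composition of normalized $R$ matrices
\[
\W_{l_1,\e}(c_1)\ot\dots\ot\W_{l_\ell,\e}(c_\ell)\longrightarrow \W_{l_\ell,\e}(c_\ell)\ot\dots\ot\W_{l_1,\e}(c_1).
\]
Then $\W_\e(\bm\la)\in\Oh(\e)$ is irreducible or zero, and $\tr_{\e'}\W_\be(\bm\la)=\W_{\e'}(\bm\la)$. It is nonzero if the decreasing rearrangement $\bm l^+$ of $(l_1,\dots,l_\ell)$ lies in $\cP_\e$.
\end{enumerate}
\end{thm}

\subsection{}
The proof in \cite{KLO} identifies $\U_\be$ with a twist of Yamane's superalgebra \cite{Ya99}, in order to obtain a universal $R$ matrix and classical limits. It derives (1) and (2) from Howe duality for oscillator representations and an argument from super duality. In type $\fc$ it takes the $R$ matrix from \cite{KO}. In type $\fd$ it finds all the highest weight vectors in a tensor product and computes the affine action on them, which occupies two appendices.

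The sequel \cite{KLO2}, on types $BB$ and $DB$, streamlines this scheme in two places. It obtains the decomposition of tensor powers from classical super duality, still through classical limits. It also shows that truncation preserves spectral decompositions once this is known for generating objects, which makes the computations of \cite[Section 7.2]{KLO} unnecessary for the construction of irreducible modules.

\subsection{}
We work in algebras without Serre relations. There one can delete any interior letter, down to sequences of length one or two. This leads to four simplifications.

First, a multiplicity in $\WW^{\ot\ell}$ cannot decrease when a letter is deleted, and it does not change when an initial segment is deleted. Placing a long string of $1$'s before and after a given sequence, we get two opposite inequalities. They reduce (1) and (2) to finite-dimensional Howe duality.

Second, a product of two fundamental representations is multiplicity-free over the finite type subalgebra. Its generic submodules are therefore independent of the spectral parameter, and generic irreducibility follows in a few lines.

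Third, after deleting all but one or two letters, the affine generator acts as a multiple of a finite one. A single identity for $\mathfrak{sl}_2$ then gives all the eigenvalues in both types.

Fourth, to use a universal $R$ matrix one only needs the Nichols ideal to annihilate the fundamental representations. We check this directly, so the ideal never has to be determined.

\subsection{}
We take definitions, but no results, from \cite{KLO}. The results we quote are general facts on Nichols algebras (Section \ref{sec:nichols}), polynomial representations of type $A$, and skew Howe duality (Section \ref{sec:powers}).

Several ideas are borrowed. The deletion of a letter comes from \cite{KY} in type $A$, and is related to edge contraction \cite{Li}. Semisimplicity by positivity follows \cite{BKK}, as does \cite{KLO}. That integrability implies Serre relations is well known; see \cite{KMPY}. Separating the two terms of $\Delta(e_0)$, and computing eigenvalues by a recursion, go back to \cite{Ji}. Constraints on relations of Nichols algebras of the kind used in Proposition \ref{prop:nichols} appear in \cite{Fa}. The final fusion argument is that of \cite{KKKO}, which was carried to superalgebras in \cite{KL} and is also used in \cite{KLO}. For fundamental representations of type $C_m^{(1)}$, the eigenvalues are already recorded in \cite[(3.1)]{De}.

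Section \ref{sec:def} contains the definitions and Section \ref{sec:trunc} the truncation functors. Parts (1) and (2) of Theorem \ref{thm:main} are proved in Section \ref{sec:cat}, part (3) in Section \ref{sec:R}, and part (4) in Section \ref{sec:irr}. Section \ref{sec:rem} collects some remarks.

\section{Quantum affine superalgebras of type $D$}\label{sec:def}

\subsection{Generalized quantum groups}
We use the following notation:
\begin{itemize}
\item $\Bbbk=\mathbb C(q^{1/2})$, $\{y\}=(y-y^{-1})/(q-q^{-1})$ and $[k]=\{q^k\}$;
\item $\eta=(\eta_1,\dots,\eta_n)$ is a sequence of $0$'s and $1$'s, whose indices are called \emph{letters};
\item a letter $a$ is \emph{bosonic}, with $q_a=q$, if $\eta_a=0$, and \emph{fermionic}, with $q_a=\tq$, if $\eta_a=1$;
\item $P=\Z\La\oplus\bigoplus_a\Z\de_a$, and the \emph{degree} of $\ell\La+\sum m_a\de_a$ is $\sum m_a$;
\item $\bq$ is the symmetric bicharacter of $P$ with $\bq(\de_a,\de_b)=q_a^{\de_{ab}}$, $\bq(\La,\de_a)=\sqrt{-1}\,q^{1/2}$ and $\bq(\La,\La)=1$.
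\end{itemize}
Let $(\alpha_i)_{i\in I}$ be a finite family in $\bigoplus_a\Z\de_a$. We call the elements of $I$ \emph{nodes}, and put $\chi_{ij}=\bq(\alpha_i,\alpha_j)$. Let $\tU$ be the Hopf algebra generated by $e_i,f_i$ and the group $\{k_\mu\}_{\mu\in P}$, where $k_i=k_{\alpha_i}$ and
\begin{gather*}
k_\mu e_ik_\mu^{-1}=\bq(\mu,\alpha_i)e_i,\qquad k_\mu f_ik_\mu^{-1}=\bq(\mu,\alpha_i)^{-1}f_i,\qquad [e_i,f_j]=\de_{ij}\{k_i\},\\
\Delta(k_\mu)=k_\mu\ot k_\mu,\qquad \Delta(e_i)=1\ot e_i+e_i\ot k_i^{-1},\qquad \Delta(f_i)=f_i\ot1+k_i\ot f_i.
\end{gather*}
A \emph{module} is a direct sum of weight spaces, where $k_\mu$ acts on weight $\nu$ by $\bq(\nu,\mu)$. We require all weights $\ell\La+\sum m_a\de_a$ to have $m_a\ge0$, and each degree to be finite-dimensional.

For $n\ge3$ and $\eta_1=\eta_n=p$, the \emph{standard family} is
\[
\alpha_0=\de_1+\de_2,\qquad \alpha_i=\de_{i+1}-\de_i\quad(0<i<n),\qquad \alpha_n=-\de_{n-1}-\de_n.
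\]
For $\eta=\be$, the algebra $\U_\be$ is the quotient of $\tU$ by the following relations and their images under $e\mapsto f$. Here $\kappa_{ij}=\chi_{ij}+\chi_{ij}^{-1}$.
\begin{gather}
e_i^2=0,\qquad e_ie_j=e_je_i\quad\text{if }\chi_{ij}=1,\label{R1}\\
e_he_ie_j-e_ie_he_j+\kappa_{ij}(e_ie_je_h-e_he_je_i)+e_je_he_i-e_je_ie_h=0,\label{R2}\\
e_he_ie_je_i-e_je_ie_he_i+\kappa_{ij}e_ie_je_he_i-e_ie_he_ie_j+e_ie_je_ie_h=0.\label{R3}
\end{gather}
In \eqref{R2}, $(h,i,j)$ is $(0,1,2)$ or $(n,n-1,n-2)$. In \eqref{R3}, it is $(0,2,3)$, $(n,n-2,n-3)$, or $(i-1,i,i+1)$ with $2\le i\le n-2$.

We write $M(z)$ for the module $M$ with $e_0,f_0$ replaced by $ze_0,z^{-1}f_0$.

\subsection{Nichols ideals and the universal $R$ matrix}\label{sec:nichols}
The $e_i$ generate a free algebra $\tU^+$, graded by the free commutative monoid on $I$. Let $\cI^+\subset\tU^+$ be the defining ideal of the Nichols algebra of $(\chi_{ij})$, that is, the radical of Lusztig's form. Let $\cI^-$ be its image under $e_i\mapsto f_i$. We quote the following from \cite[Chapters 1, 3, 4]{Lu}; for a general bicharacter see \cite{He} and \cite[Section 3.1]{AY}.

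\begin{itemize}
\item[(N1)] $\cI^+$ and $\cI^-$ generate a Hopf ideal. The ideal $\cI^+$ is graded, defined over $\mathbb Q(q)$, and stable under the reversal of words $Z\mapsto Z^{\rm rev}$. Let $Z\in\cI^+_\beta$, and let $J$ be the ideal of $\tU$ generated by the $\cI^+_{\beta'}$ with $\beta'<\beta$. Then $[f_i,Z]\in J$ and
\[
\Delta(Z)-1\ot Z-Z\ot k_\beta^{-1}\in J\ot\tU+\tU\ot J.
\]
\item[(N2)] For a Cartan datum, $\cI^+$ is generated by the quantum Serre relations \cite[33.1.5]{Lu}. For $\be$, it contains \eqref{R1}--\eqref{R3}, since the skew derivations annihilate them modulo \eqref{R1} (cf.~\cite{Ya94}).
\item[(N3)] There is a series $\Theta=1+\sum_{\beta>0}\Theta_\beta$, with $\Theta_\beta\in\tU^+_\beta\ot\tU^-_{-\beta}$, which has the following property. Let $M,N,N'$ be annihilated by $\cI^\pm$. Let $\Pi$ be multiplication by $\bq(\mu,\nu)$ on $M_\mu\ot N_\nu$. Then
\[
\cR^{\rm univ}_{M,N}=\mathrm{flip}\circ\Pi^{-1}\circ\Theta:\ M(z)\ot N\longrightarrow N\ot M(z)
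\]
is formally $\tU$-linear, and $\cR^{\rm univ}_{M,N\ot N'}=(1\ot\cR^{\rm univ}_{M,N'})(\cR^{\rm univ}_{M,N}\ot1)$.
\end{itemize}
We apply (N3) only to families in which the $\alpha_i$ with $i\ne0$ are linearly independent and have degree $\le0$. Then $\cR^{\rm univ}$ is a power series in $z$ on each weight space, with invertible constant term.

\subsection{Fock spaces}
Let $\W=\W_\eta$ have a basis $\ket{\bf m}$, where $m_a\in\Z_+$ for bosonic letters and $m_a\in\{0,1\}$ for fermionic ones. Put $|{\bf m}|=\sum m_a$, and define
\[
x_a\ket{\bf m}=\ket{{\bf m}+{\bf e}_a},\qquad \partial_a\ket{\bf m}=[m_a]\ket{{\bf m}-{\bf e}_a},\qquad t_a\ket{\bf m}=q_a^{m_a}\ket{\bf m},
\]
where vectors out of range are zero. Operators at different letters commute. For either parity,
\begin{equation}\label{eq:osc}
t_ax_a=q_ax_at_a,\quad \partial_at_a=q_at_a\partial_a,\quad x_a\partial_a=\{t_a\},\quad \partial_ax_a=\{qt_a\}.
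\end{equation}
Let $\WW=\WW_\eta=\W^{\ot r}$, and denote its vacuum vector by $\bf 1$. In type $\fd$, a prime marks the second factor. A basis vector has weight $r\La+\sum_a(m_a+m'_a)\de_a$, with $m'_a=0$ in type $\fc$. For $a<b$ we define the following operators on $\WW$:
\[
\begin{array}{c|c|c}
 &\text{type }\fc&\text{type }\fd\\ \hline
E_{ab}&\partial_ax_b&\partial_ax_b\,t'_a{t'_b}^{-1}+\partial'_ax'_b\\
F_{ab}&x_a\partial_b&x_a\partial_b+t_a^{-1}t_b\,x'_a\partial'_b\\
X_{ab}&x_ax_b&x_ax'_b-q^{-1}x_bx'_a\,t_a^{-1}{t'_b}^{-1}\\
D_{ab}&\partial_a\partial_b&\partial_b\partial'_a-q\,\partial_a\partial'_b\,t'_at_b
\end{array}
\]
For the standard family we put, with $0<i<n$,
\begin{equation}\label{eq:action}
\begin{aligned}
e_0&=X_{12},& e_i&=E_{i,i+1},& e_n&=D_{n-1,n},\\
f_0&=D_{12},& f_i&=F_{i,i+1},& f_n&=X_{n-1,n}.
\end{aligned}
\end{equation}
These are the operators of \cite[Section 2.5]{KLO}. They have two symmetries.

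Let $\omega$ reverse the order of the letters and, in type $\fd$, exchange the two factors. It interchanges $e_i$ and $f_{n-i}$.

Next, make the $\ket{\bf m}$ orthogonal with norms $\prod_aq^{-m_a(m_a-1)/2}[m_a]!$, for a form which is Hermitian with respect to the conjugation fixing $q^{1/2}$. Then $x_a^*=t_a^{-1}\partial_a$ and $\partial_a^*=x_at_a$. Substituting in the table gives
\begin{equation}\label{eq:adjoint}
e_i^*\in\Bbbk^\times f_ik_i^{-1}\qquad(i\in I).
\end{equation}
Since $\Delta(f_ik_i^{-1})=1\ot f_ik_i^{-1}+f_ik_i^{-1}\ot k_i^{-1}$, this also holds on tensor powers of $\WW$.

\begin{prop}\label{prop:fock}
For $n\ge4$, the formulas \eqref{eq:action} make $\WW$ a $\tU$-module.
\end{prop}
\begin{proof}
Only $[e_i,f_j]$ needs to be checked. We use \eqref{eq:osc} and the identities
\begin{equation}\label{eq:ids}
\begin{gathered}
\{qy\}\{y'\}-\{y\}\{qy'\}=\{y'/y\},\qquad \{qy\}\{qy'\}-\{y\}\{y'\}=\{qyy'\},\\
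\{qy\}-q^{\pm1}\{y\}=y^{\mp1}.
\end{gathered}
\end{equation}
For $0<i,j<n$, the first identity gives the relations on $\W$, and the operators in type $\fd$ are their coproducts. By $\omega$ and \eqref{eq:adjoint}, it remains to consider $[e_0,f_j]$ for $j\le2$.

In type $\fc$ we have $[e_0,f_0]=-\{qt_1t_2\}=\{k_0\}$. Also $[e_0,f_1]=0$ because $x_1^2=0$, and clearly $[e_0,f_2]=0$.

In type $\fd$, each $[e_0,f_j]$ is a sum of four commutators of monomials. For $j=2$ all four vanish. For $j=1$ two vanish, and the other two are $\pm q^{-1}x_1x'_1t_1^{-1}t_2{t'_2}^{-1}$, with opposite signs. For $j=0$ two vanish, and the other two give
\[
qt'_1t_2\{qt_1t'_2\}+q^{-1}t_1^{-1}{t'_2}^{-1}\{qt'_1t_2\}=\{q^2t_1t_2t'_1t'_2\}=\{k_0\}.\qedhere
\]
\end{proof}

\section{Truncation functors}\label{sec:trunc}

\subsection{Deletion of a letter}
Let $a$ be a letter such that the coefficient of $\de_a$ in every $\alpha_i$ is $0$ or $\pm1$. Call a node \emph{incoming} if this coefficient is $1$, and \emph{outgoing} if it is $-1$. We define a family for the sequence without $a$ as follows. We keep the nodes with coefficient $0$. For each incoming $i$ and outgoing $j$, we add a node $(i,j)$ with
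\[
\alpha_{(i,j)}=\alpha_i+\alpha_j,\qquad e_{(i,j)}=e_je_i,\qquad f_{(i,j)}=f_if_j/\{\chi_{ij}^{-1}\}.
\]
In all our applications, $\{\chi_{ij}^{-1}\}$ equals $1$ for an interior letter and $\pm[2]$ for an end letter. For a module $V$, let $\tr V$ be the sum of its weight spaces with $m_a=0$.

\begin{lem}\label{lem:delete}
The functor $\tr$ is an exact monoidal functor to modules over the algebra $\tU$ of the new family.
\end{lem}
\begin{proof}
Let $i,i'$ be incoming and $j,j'$ outgoing. Then $\tr V$ is annihilated by $e_j,e_{j'},f_i,f_{i'}$. On $\tr V$ we therefore have
\begin{align*}
[e_je_i,f_{i'}f_{j'}]&=\de_{ii'}e_j\{k_i\}f_{j'}+\de_{jj'}f_{i'}\{k_j\}e_i\\
&=\de_{ii'}\de_{jj'}\bigl(\{\chi_{ij}^{-1}k_i\}\{k_j\}-\{\chi_{ij}k_j\}\{k_i\}\bigr)\\
&=\de_{ii'}\de_{jj'}\{\chi_{ij}^{-1}\}\{k_ik_j\}.
\end{align*}
The other relations and exactness are clear. Since $m_a\ge0$, we have $\tr(V\ot V')=\tr V\ot\tr V'$. The mixed terms of $\Delta(e_je_i)$ and $\Delta(f_if_j)$ vanish on this space, because they apply $e_j$ or $f_i$ alone to one factor.
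\end{proof}

\subsection{Truncations of Fock spaces}\label{sec:truncfock}
Let $a<b<c$. On vectors which are empty at the letter $b$, the table gives
\begin{equation}\label{eq:paths}
\begin{aligned}
E_{bc}E_{ab}&=E_{ac},& E_{bc}X_{ab}&=X_{ac},& D_{bc}E_{ab}&=D_{ac},\\
F_{ab}F_{bc}&=F_{ac},& D_{ab}F_{bc}&=D_{ac},& F_{ab}X_{bc}&=X_{ac}.
\end{aligned}
\end{equation}
If in type $\fd$ we restrict further to $\W\ot\ket{\bf0}$, then also
\begin{equation}\label{eq:loop}
D_{ab}X_{bc}=E_{ac}=\partial_ax_c.
\end{equation}
By \eqref{eq:paths}, for $n\ge4$ the deletion of an interior letter turns \eqref{eq:action} into \eqref{eq:action} for the shorter sequence.

Suppose that $\eta_{n-1}\ne\eta_n=p$, and put $b=n-1$. Deleting $n$ gives a node with root $-2\de_b$. Its generators are nonzero multiples of
\begin{equation}\label{eq:long}
\partial_b^2,\ x_b^2\quad(\text{type }\fc),\qquad\qquad \partial_b\partial'_b,\ x_bx'_b\quad(\text{type }\fd).
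\end{equation}

Call $\eta$ \emph{admissible} if $n\ge2$ or $\eta=(1-p)$. For such $\eta$, let $\rU_\eta$ be the algebra $\tU$ with nodes $1,\dots,n$, where $\alpha_i=\de_{i+1}-\de_i$ for $i<n$ and
\[
\alpha_n=-\de_{n-1}-\de_n\ \text{ if }\eta_n=p,\qquad \alpha_n=-2\de_n\ \text{ if }\eta_n\neq p.
\]
Every such family arises from a long alternating sequence by forgetting the node $0$ and deleting letters. Hence \eqref{eq:action} and \eqref{eq:long} make $\WW_\eta$ a $\rU_\eta$-module, and \eqref{eq:adjoint} holds for it. Moreover, $\tr\WW_\eta$ is the Fock space of the shorter sequence whenever that sequence is admissible and we delete either a letter $a<n$, or the letter $n$ with $\eta_{n-1}\neq\eta_n=p$.

We need a weaker statement for the remaining deletions.

\begin{lem}\label{lem:word}
Let $\eta,\eta'$ be admissible, and let $\eta'$ be $\eta$ with one entry removed. The removed letter can be chosen so that, on $\WW_{\eta'}^{\ot\ell}\subset\WW_\eta^{\ot\ell}$, the last generator $e_{n-1}$ of $\rU_{\eta'}$ acts as a multiple of a word in $e_1,\dots,e_n\in\rU_\eta$ which contains $e_n$.
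\end{lem}
\begin{proof}
If $\eta_{n-1}=\eta_n$, we may remove $n-1$ instead of $n$. By Lemma \ref{lem:delete}, the only remaining case is the removal of $n$ when $\eta_{n-1}=p\ne\eta_n$. Put $a=n-2$, $b=n-1$ and $w=e_ne_be_ae_b$, with $e_n$ normalized as in \eqref{eq:long}.

On $\WW_{\eta'}$ we have $w=[2]\partial_a\partial_b$ in type $\fc$. In type $\fd$, the last identity of \eqref{eq:ids} gives
\begin{align*}
w&=\partial'_bE_{ab}\partial_bt'_b-q\,\partial_bt'_bE_{ab}\partial'_b\\
&=\partial_at'_a\partial'_b\bigl(\{t_b\}-q\{qt_b\}\bigr)+\partial'_a\partial_bt'_b\bigl(\{qt'_b\}-q\{t'_b\}\bigr)=D_{ab}.
\end{align*}
Now expand $\Delta(w)$ into pairs of complementary subwords. A pair acts as zero on vectors with $m_n=0$ unless both subwords preserve $m_n$. The only such proper pair is $e_a$ and $e_ne_b^2$. But $e_b^2$ vanishes on $\W$, and hence on its tensor powers because $\chi_{bb}=-1$. So $w$ has the same coproduct as a generator on these vectors.
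\end{proof}

\subsection{The functors $\tr_\ue$ and $\tr_\ove$}
Starting from $\be$, delete either all letters $1,3,\dots,n$ or all letters $2,4,\dots,n-1$. The new generators $\hat e_0,\hat e_1,\dots$ are, respectively,
\begin{align*}
&e_1e_0,\ e_3e_2,\ \dots,\ e_ne_{n-1} &&(\text{type }C_m^{(1)}\text{ with parameter }q_2),\\
&e_2e_0,\ e_2e_1,\ e_4e_3,\ \dots,\ e_{n-1}e_{n-2},\ e_ne_{n-2}&&(\text{type }D_{m+1}^{(1)}\text{ with parameter }q_1).
\end{align*}
The resulting functors are $\tr_\ue$ and $\tr_\ove$, according to the sequence which remains. They agree with those of \cite{KLO} up to a rescaling of the generators, because one term of each $q$-commutator used there vanishes on the truncation.

\begin{prop}\label{prop:serre}
If $V$ is a $\U_\be$-module and $\e'=\ue,\ove$, then $\tr_{\e'}V$ is a $\U_{\e'}$-module.
\end{prop}
\begin{proof}
We have to check the Serre relations. The defining relations of $\U_\be$ are invariant under the automorphism $e_i\leftrightarrow f_{n-i}$ and the anti-automorphism $e_i\leftrightarrow f_i$. By twisting $V$ or its restricted dual, we may exchange the two end nodes, and we may exchange $\hat e$ with $\hat f$.

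\emph{Step 1.} Suppose that the node $j$ preserves the degree. Then each degree of $\tr_{\e'}V$ is a finite-dimensional module over the quantum $\mathfrak{sl}_2$ at $j$. So is the space of linear maps between two degrees, under the adjoint action. In this space $\hat f_i$, for $i\ne j$, is a highest weight vector of weight $-a_{ji}$. Hence $({\rm ad}\hat f_j)^{1-a_{ji}}\hat f_i=0$, which is the Serre relation.

\emph{Step 2.} It remains to treat $j=0$. Put $g=\hat e_0$. It commutes with the generators at nonadjacent nodes, by Step 1 and \eqref{R1}.

In type $C$ we have $g=e_1e_0$. Put $\kappa=\kappa_{12}$. On vectors with $m_1=0$, which $e_1$ annihilates, \eqref{R2} reads
\[
ge_2+e_2g=\kappa\,e_1e_2e_0.
\]
Multiplying \eqref{R2} by $e_1$ on the left and by $e_0$ on the right gives
\[
g\,e_1e_2e_0+e_1e_2e_0\,g=\kappa\,ge_2g.
\]
Hence $g^2e_2-(\kappa^2-2)ge_2g+e_2g^2=0$ on these vectors. Now multiply on the left by $e_3$, which commutes with $g$.

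In type $D$ we have $g=e_2e_0$. Multiplying \eqref{R3} for $(0,2,3)$ by $e_0$ on the right gives
\[
g^2e_3-\kappa_{23}\,ge_3g+e_3g^2=e_0e_2e_3g.
\]
The right side vanishes on vectors with $m_2=0$. Now multiply on the left by $e_4$, which commutes with $g$. When $m=2$ the last node is also adjacent to $0$, and for it we multiply by $e_5$.
\end{proof}

\section{Categories of oscillator representations}\label{sec:cat}

\subsection{Decomposition of tensor powers}\label{sec:powers}
Let $U^A_\eta\subset\rU_\eta$ be generated by the $k_\mu$ and the nodes $1,\dots,n-1$. For $\la\in\cP_\eta$, let the letters $n,n-1,\dots$ in turn remove from $\la$ its first remaining row (if bosonic) or column (if fermionic). Let $m_a$ be the number of boxes removed by $a$. We quote two facts.

\begin{itemize}
\item[(A)] (\cite{BKK}, \cite[Proposition 4.5]{KY}.) Every tensor power of $\W_\eta$ is a direct sum of irreducible $U^A_\eta$-modules $V_\eta(\la)$, where $\la\in\cP_\eta$ and the highest weight is $\sum m_a\de_a$ modulo $\Z\La$. The degree $k$ part of $\W_\eta$ is $V_\eta((k))$, and Pieri's rule holds. Deleting a letter sends $V_\eta(\la)$ to $V_{\eta'}(\la)$ if $\la\in\cP_{\eta'}$, and to $0$ otherwise.
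\item[(H)] (\cite{Ho}.) Let $\mathfrak g=\mathfrak{so}_{2M}$ in type $\fc$ and $\mathfrak g=\mathfrak{sp}_{2M}$ in type $\fd$. The $\mathfrak g$-module $\bigwedge(\mathbb C^M)^{\ot r\ell}$ is the direct sum, over $\la\in\mathcal P(G_\ell)$ with $\la_1\le M$, of $d^\la$ copies of an irreducible module. Its highest weight is the vacuum weight plus $\sum_i\la'_i\de_{M+1-i}$.
\end{itemize}
Given $\ell$, let $\V^\la_\eta$ be the irreducible $\rU_\eta$-module of highest weight $\La_{\la,\eta}=r\ell\La+\sum m_a\de_a$. We put $\V^\la_\eta=0$ if $\la\notin\cP_\eta$.

\begin{thm}\label{thm:finite}
For every admissible $\eta$,
\[
\WW_\eta^{\ot\ell}\cong\bigoplus_{\la\in\mathcal P(G_\ell)}(\V^\la_\eta)^{\oplus d^\la}.
\]
Each deletion functor of Section \ref{sec:truncfock} sends $\V^\la_\eta$ to $\V^\la_{\eta'}$, for $\la\in\mathcal P(G_\ell)$.
\end{thm}
\begin{proof}
\emph{Step 1.} The Hermitian form is anisotropic, as its norms are positive for large real $q$. By \eqref{eq:adjoint}, the orthogonal complement of a submodule is a submodule. Hence $\WW_\eta^{\ot\ell}$ is semisimple.

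Its irreducible summands are highest weight modules, since the $e_i$ do not raise the degree and the $\alpha_i$ are linearly independent. By (A), they have the form $\V^\la_\eta$ with $\la\in\cP_\eta$. Let $N_\eta(\la)$ be the multiplicity of $\V_\eta^\la$. It is the dimension of the space of vectors of weight $\La_{\la,\eta}$ annihilated by all $e_i$.

\emph{Step 2.} Let $\eta'$ be an admissible subsequence of $\eta$, and let $\la\in\cP_{\eta'}$. We claim that
\begin{equation}\label{eq:ineq}
N_\eta(\la)\le N_{\eta'}(\la),\quad\text{with equality if $\eta'$ is a final segment of $\eta$.}
\end{equation}
For the inequality we may remove one letter at a time. The highest weight vectors of weight $\La_{\la,\eta}$ generate over $U^A_\eta$ a sum of $N_\eta(\la)$ copies of $V_\eta(\la)$. This sum is annihilated by $e_n$, which commutes with $f_1,\dots,f_{n-1}$. By (A), its truncation consists of $N_\eta(\la)$ copies of $V_{\eta'}(\la)$. By Lemma \ref{lem:word}, the last generator of $\rU_{\eta'}$ annihilates them. This proves the inequality.

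If $\eta'$ is a final segment, then $\La_{\la,\eta}=\La_{\la,\eta'}$ involves only its letters. The additional $e_i$ annihilate every vector of this weight, so equality holds.

\emph{Step 3.} Let $\la\in\cP_\eta$, and let $o=(1^M)$ with $M\ge\max(\la_1,2)$. Applying \eqref{eq:ineq} to the concatenations $o\eta$ and $\eta o$, we get
\[
N_\eta(\la)=N_{o\eta}(\la)\le N_o(\la)=N_{\eta o}(\la)\le N_\eta(\la).
\]
The module $\WW_o^{\ot\ell}$ is finite-dimensional, so it is a $U_{\tq}(\mathfrak g)$-module by the argument of Step 1 in Proposition \ref{prop:serre}. Its character is that of $\bigwedge(\mathbb C^M)^{\ot r\ell}$. By (H), $N_o(\la)$ equals $d^\la$ for $\la\in\mathcal P(G_\ell)$, and $0$ otherwise. This proves the decomposition.

\emph{Step 4.} The argument of Step 2 shows that $\tr\V^\la_\eta$ contains a copy of $\V^\la_{\eta'}$. Since $\tr\WW_\eta^{\ot\ell}=\WW_{\eta'}^{\ot\ell}$ and the multiplicities agree, a comparison of characters shows that it contains nothing else.
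\end{proof}

\subsection{Fundamental representations}
In this subsection $\eta=\be$. For $l\in L$, put $v_l^+=x_n^l{\bf1}$ and $v^-_l=x_1^l{\bf1}$. Let $\W_l=\rU_\be v_l^+$, which is isomorphic to $\V^{(l)}_\be$.

\begin{lem}\label{lem:fund}
$\W_l$ is a $\tU$-submodule of $\WW$. A linear operator on $\W_l$ which commutes with all $f_i$ is a scalar.
\end{lem}
\begin{proof}
In type $\fc$, Theorem \ref{thm:finite} shows that $\W_0$ and $\W_1$ are the even and odd parts of $\W$. Both are invariant under $\omega$ and under all the generators.

In type $\fd$, let $\WW^{(d)}$ be the $\tU$-submodule on which $|{\bf m}|-|{\bf m}'|=d$. The vector $x_n^k{x'_n}^{k'}{\bf 1}\in\WW^{(k-k')}$ is a highest weight vector of type $(k+k')$. Since $d^{(l)}=l+1$, these vectors generate $\WW$. Hence
\[
{\rm ch}\,\V^{(l)}_\be={\rm ch}\,\WW^{(l)}-{\rm ch}\,\WW^{(l+2)}.
\]
This character is invariant under reversal of the letters. So $\W_l$ and $\omega(\rU_\be {x'_n}^l{\bf1})$ are $U^A_\be$-submodules of $\WW^{(l)}$ with the same character. By Pieri's rule, $\WW^{(l)}=\bigoplus_jV_\be((l+j))\ot V_\be((j))$ is multiplicity-free. The two submodules are therefore equal, and $\W_l$ is stable under $e_0$ and $f_0$.

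In both types, $\W_l$ is thus the image under $\omega$ of an irreducible $\rU_\be$-module. So $v_l^-$ spans the joint kernel of $f_0,\dots,f_{n-1}$. By \eqref{eq:paths} and \eqref{eq:loop}, $(f_0f_2f_3\cdots f_{n-2}f_n)^lv_l^-$ is a nonzero multiple of $v_l^+$. Hence $v_l^-$ generates $\W_l$ under the $f_i$, and the second claim follows.
\end{proof}

The proof of the next result uses an anti-automorphism of the oscillator algebra. Let $\cA\subset{\rm End}(\W)$ be generated by the $x_a,\partial_a,t_a^{\pm1}$. It is a tensor product of one algebra for each letter. A fermionic factor is the algebra of $2\times2$ matrices. A bosonic factor has defining relations \eqref{eq:osc}, because the operators $x^it^j$ $(i\ge0)$ and $\partial^it^j$ $(i>0)$ are linearly independent. Hence
\[
\sigma(x_a)=x_a,\qquad \sigma(\partial_a)=\partial_a,\qquad \sigma(t_a)=\tq\,t_a^{-1}
\]
defines an anti-involution of $\cA$. Note also that a diagonal matrix entry of an element of $\cA$ is a Laurent polynomial in $q^{m_a}$, for each bosonic $a$.

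\begin{prop}\label{prop:nichols}
The ideals $\cI^\pm$ annihilate every $\W_l$. In particular, $\W_l$ is a $\U_\be$-module.
\end{prop}
\begin{proof}
By \eqref{eq:adjoint} and (N1), it suffices to treat $\cI^+$. Suppose that $Z\in\cI^+_\beta$ acts nontrivially on $N=\bigoplus_l\W_l$, with $\beta$ minimal.

\emph{Step 1.} By (N1), $Z$ commutes with the $f_i$ on $N$. So it acts on $\W_l$ by a scalar $\zeta_l$. In particular $Z$ has weight zero, so for some $k$
\[
\beta=k(\alpha_0+\alpha_1+2\alpha_2+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n).
\]
The antipode $S$ satisfies $S(e_i)=-e_ik_i$. It therefore multiplies a word $e_{i_1}\cdots e_{i_h}$ of degree $\beta$, after reversing it, by
\[
(-1)^h\prod_{u<v}\chi_{i_ui_v}=\prod_{a<n}(q_aq_{a+1})^{-k}=1.
\]
Here we used that $h$ and $n-1$ are even and that $q_aq_{a+1}=-1$. Apply the antipode axiom to the formula for $\Delta(Z)$ in (N1). We obtain
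\begin{equation}\label{eq:anti}
Z^{\rm rev}=-Z\quad\text{on }N.
\end{equation}

\emph{Step 2: type $\fc$.} The diagonal entry of $Z$ at $\ket{j{\bf e}_2}$ is a Laurent polynomial in $q^j$. It equals $\zeta_0$ for even $j$ and $\zeta_1$ for odd $j$. Hence $Z$ acts on $\W$ as a single scalar. Since $\sigma$ fixes scalars and every $e_i$, we get $Z^{\rm rev}=\sigma(Z)=Z$. By \eqref{eq:anti}, $Z$ acts as zero, a contradiction.

\emph{Step 3: type $\fd$.} The letter $n$ is bosonic, so $\zeta_l=\zeta(q^l)$ for a Laurent polynomial $\zeta$. The space $\W\ot\ket{\bf0}$ lies in $N$, and $Z$ acts on it as $\zeta(Y)\ot1$, where $Y=q^{|{\bf m}|}\in\cA$.

Let $\W^\vee$ be the restricted dual of $\W$, with dual basis $\bra{\bf m}$ and with $\cA$ acting through $\sigma$. Since $\W$ is faithful, an element of $\cA\ot\cA$ which annihilates $\W\ot\ket{\bf0}$ also annihilates $\W^\vee\ot\ket{\bf0}$. We apply this to $Z-\zeta(Y)\ot1$, to $Z+Z^{\rm rev}$, and to the commutators of $Z$ with words in the $f_i$.

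For $a=1,n$, the operator $Y$ acts on $\bra{j{\bf e}_a}$ by $y_j=y_0q^{-j}$, where $y_0\neq0$. So $Z$ acts on $\bra{j{\bf e}_a}\ot\ket{\bf0}$ by $\zeta(y_j)$. On $\W^\vee$ the operator $x_a$ lowers $m_a$, and the table gives
\[
(f_1f_2\cdots f_{n-2}f_n)^j\,\bra{j{\bf e}_n}\ot\ket{\bf0}\ \in\ \Bbbk^\times\,\bra{\bf0}\ot\ket{j{\bf e}_1}.
\]
Hence $Z$ also acts on $\bra{\bf0}\ot\ket{j{\bf e}_1}$ by $\zeta(y_j)$.

Let $\sigma_2$ be $\sigma\ot\sigma$, followed by the flip and by $u\mapsto\pi^{-1}u\pi$, where $\pi=\prod_aq_a^{m_am'_a}$. This anti-automorphism of $\cA\ot\cA$ is given by
\[
x_a\mapsto x'_at_a^{-1},\qquad \partial_a\mapsto\partial'_at_a,\qquad t_a\mapsto\tq\,{t'_a}^{-1},
\]
and by the same formulas with the primes exchanged. From the table, it fixes $E_{ab}$, multiplies $X_{ab}$ by $-q$, and multiplies $D_{ab}$ by $-q^{-1}$. Since $e_0$ and $e_n$ occur equally often in $Z$, we have $\sigma_2(Z)=Z^{\rm rev}$.

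Diagonal entries depend only on the part of an operator which shifts neither $\bf m$ nor ${\bf m}'$. On that part, $\sigma_2(g\ot h)=\sigma(h)\ot\sigma(g)$. So the diagonal entry of $Z^{\rm rev}$ at $\bra{j{\bf e}_1}\ot\ket{\bf0}$ equals that of $Z$ at $\bra{\bf0}\ot\ket{j{\bf e}_1}$. This says that $-\zeta(y_j)=\zeta(y_j)$ for all $j\ge0$. Hence $\zeta=0$, a contradiction.
\end{proof}

We put $\W_{l,\be}(x)=\W_l(x)$ and $\W_{l,\e'}(x)=\tr_{\e'}\W_l(x)$ for $\e'=\ue,\ove$. By Proposition \ref{prop:serre} and (N2), the modules $\W_{l,\e'}(x)$ are annihilated by their Nichols ideals as well. So (N3) applies to all tensor products of fundamental representations, for each of the three sequences.

\subsection{The category $\Oh(\e)$}
Let $\e=\be,\ue,\ove$. Over $\rU_\e$, the Fock space is a direct sum of fundamental representations. Hence each $\V^\la_\e$ with $\la\in\mathcal P(G_\ell)$ is a module over the finite type subalgebra of $\U_\e$.

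Let $\Oh(\e)$ be the category of $\U_\e$-modules whose restriction is a direct sum of modules $\V^\la_\e$ with $\la\in\mathcal P(G_\ell)$. We require that finitely many $\ell\ge1$ occur, and that all multiplicities are finite.

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
The decomposition is Theorem \ref{thm:finite}. A product $\V^\mu_\e\ot\V^\nu_\e$ is a summand of a tensor power of $\WW_\e$, so it is a direct sum of modules $\V^\la_\e$. Each of these has $|\la|\ge|\mu|+|\nu|$, so multiplicities remain finite under tensor products. Closure under subquotients is clear. Part (2) follows from Lemma \ref{lem:delete}, Proposition \ref{prop:serre} and Theorem \ref{thm:finite}.
\end{proof}

\section{Normalized $R$ matrices}\label{sec:R}

Let $\e=\be,\ue,\ove$, and let $V_1=\W_{l_1,\e}(1)$ and $V_2=\W_{l_2,\e}(1)$ be nonzero. Put $l=\min(l_1,l_2)$ and $\la^0=(\max(l_1,l_2),l)$.

\subsection{Irreducibility of generic tensor products}

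\begin{lem}\label{lem:CG}
Over $\rU_\e$ we have $V_1\ot V_2\cong\bigoplus_{\la\in S}\V^\la_\e$, where $S$ is the following set.
\begin{itemize}
\item In type $\fc$, it consists of $(l_1+l_2+2j)$ for $j\ge0$, together with $(1,1)$ if $l_1=l_2=1$.
\item In type $\fd$, it consists of $\la_{j,s}=(l_1+l_2+j-s,\,j+s)$ for $j\ge0$ and $0\le s\le l$.
\end{itemize}
\end{lem}
\begin{proof}
By Theorem \ref{thm:finite}, the multiplicity of $\la\in\mathcal P(G_2)$ can be computed after truncating $\be$ to any $\eta$ with $\la\in\cP_\eta$.

In type $\fd$, take $\eta=(0,0)$. By Step 1 of Proposition \ref{prop:serre}, its two nodes give commuting copies of $U_q(\mathfrak{sl}_2)$. The module $\V^{(k)}_\eta$ is the outer product of the irreducible module of dimension $k+1$ and the irreducible Verma module of highest weight $-k-2$. The Clebsch--Gordan rule gives the claim.

In type $\fc$, take $\eta=(0)$. The two factors become irreducible Verma modules for one quantum $\mathfrak{sl}_2$, and the Clebsch--Gordan rule accounts for all $\la$ with at most one row. The only other $\la$ is $(1,1)$. It occurs once in $\W\ot\W$, namely in the lowest degree of $\W_1\ot\W_1$.
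\end{proof}

\begin{lem}\label{lem:generic}
The module $V_1(z)\ot V_2$ is irreducible over the field $K=\Bbbk((z))$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:CG}, a nonzero submodule is a sum of components $\V^\la_\e$. So it has the form $K\ot N$ with $N\subset V_1\ot V_2$. Call a node $i$ \emph{split} if $N$ is stable under each of the two terms of $\Delta(e_i)$ and of $\Delta(f_i)$. The node $0$ is split, since $1$ and $z$ are linearly independent over $\Bbbk$.

If $i$ is split, then $N$ is stable under
\[
[e_i\ot k_i^{-1},f_i\ot1]\,\Delta(k_i)=\frac{k_i^2-1}{q-q^{-1}}\ot1.
\]
Conjugation by $k_i^2\ot1$ separates the two terms of $\Delta(e_j)$ and of $\Delta(f_j)$ whenever $\chi_{ij}^2\ne1$. Since the Dynkin diagram is connected, every node is split.

Applying the operators $1\ot e_i$ and then $e_i\ot k_i^{-1}$, for $i\ne0$, we find the product of the two highest weight vectors in $N$. Applying $f_i\ot1$ and then $k_i\ot f_i$, we obtain all of $V_1\ot V_2$.
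\end{proof}

By Lemma \ref{lem:generic}, a homomorphism $V_1(z)\ot V_2\to V_2\ot V_1(z)$ over $K$ is determined by its restriction to $\V^{\la^0}_\e$. Fix an isomorphism, defined over $\Bbbk$, between the two copies of $\V^{\la^0}_\be$, and use its truncations for $\ue$ and $\ove$. When $l_1=l_2$, take the identity. Let $\cR_{l_1,l_2}(z)$ be the homomorphism which extends it. It exists by (N3), and
\begin{equation}\label{eq:norm}
\cR^{\rm univ}_{V_1,V_2}=a(z)\,\cR_{l_1,l_2}(z),\qquad 0\ne a(z)\in\Bbbk[[z]].
\end{equation}
By uniqueness, $\tr_\ue$ and $\tr_\ove$ preserve $\cR_{l_1,l_2}(z)$.

\subsection{Spectral decomposition}
Put $\langle k\rangle=\dfrac{1-q^kz}{z-q^k}$, so that $\langle -k\rangle=\langle k\rangle^{-1}$.

\begin{thm}\label{thm:spectral}
We have $\cR_{l_1,l_2}(z)=\sum_{\la\in S\cap\cP_\e}\rho_\la(z)\,\mathcal P_\la$. Here $\mathcal P_\la$ is independent of $z$, maps $\V_\e^\la\subset V_1\ot V_2$ isomorphically to $\V_\e^\la\subset V_2\ot V_1$, and annihilates the other components. The coefficients are
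\begin{align*}
\rho_{(1,1)}&=1,\qquad \rho_{(k)}=\prod_{i=1}^{\lfloor k/2\rfloor}\bigl\langle 2|l_1-l_2|+4i-2\bigr\rangle&&\text{in type }\fc,\\
\rho_{\la_{j,s}}&=\prod_{i=1}^{j}\bigl\langle l_1+l_2+2i+2\bigr\rangle\ \prod_{i=1}^{l-s}\bigl\langle |l_1-l_2|+2i\bigr\rangle&&\text{in type }\fd.
\end{align*}
If $l_1=l_2$, then the $\mathcal P_\la$ are the projections, and $\cR_{l_1,l_1}(1)={\rm id}$.
\end{thm}
\begin{proof}
It suffices to treat $\e=\be$. By Lemma \ref{lem:delete}, $\cR_{l_1,l_2}(z)$ remains a homomorphism after truncation to a short sequence $\eta$.

\emph{Step 1.} Deleting all interior letters gives $\eta=(p,p)$ with four nodes. Two are finite, with roots $\de_2-\de_1$ and $-\de_1-\de_2$. The other two contain the node $0$ and have the opposite roots. In type $\fc$, deleting the end letters of $(1,0,1)$ gives $\eta=(0)$ with two nodes, of roots $\mp2\de_1$.

So each finite node $i$ has a partner $*$ with $\alpha_*=-\alpha_i$. On a fundamental representation with parameter $x$, the generator $f_*$ acts as $x^{-1}e_i$, up to a constant which is the same for all of them. This follows from \eqref{eq:paths}, \eqref{eq:loop} and \eqref{eq:long}. In type $\fd$ with $\alpha_i=\de_2-\de_1$, we assert it only in the lowest degree.

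\emph{Step 2.} Let $u\in V_1(z)\ot V_2$ be a highest weight vector of type $\la$, as in one of the rows below. Put $\tilde u=(e_i\ot1)u$. It has weight $\La_{\tilde\la,\eta}$, and we put $\xi=\bq(\La_{\tilde\la,\eta},\alpha_i)^{-1}$.
\[
\begin{array}{c|c|c|c|c|c}
\text{type}&\eta&\alpha_i&\la&\tilde\la&\xi\\ \hline
\fc&(0)&-2\de_1&(k+2)&(k)&q^{2k+2}\\
\fc&(1,1)&\de_2-\de_1&(2)&(1,1)&q^2\\
\fd&(0,0)&-\de_1-\de_2&\la_{j,s}&\la_{j-1,s}&q^{l_1+l_2+2j+2}\\
\fd&(0,0)&\de_2-\de_1&\la_{0,s}&\la_{0,s-1}&q^{2s-2-l_1-l_2}
\end{array}
\]
In each row both $\la$ and $\tilde\la$ are taken in $S$. From $\Delta(e_i)u=0$ we get $(1\ot e_i)u=-(1\ot k_i^{-1})\tilde u$. Hence, up to the constant of Step 1,
\begin{equation}\label{eq:key}
\Delta(f_*)u=(z^{-1}e_i\ot1+k_i^{-1}\ot e_i)u=(z^{-1}-\xi)\,\tilde u.
\end{equation}
Since $f_*$ commutes with the $e$'s at the finite nodes, $\tilde u$ is a highest weight vector or zero. If it were zero, $u$ would lie in $\ker e_i\ot\ker e_i$. In the first and third rows, $u$ would then have the lowest degree. In the other two, it would be the product of the two highest weight vectors. The types $\la$ in the table exclude both, so $\tilde u\ne0$.

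\emph{Step 3.} The pairs $(\la,\tilde\la)$ in the table are the edges of a tree with vertex set $S$. Starting from $\la^0$, we can therefore normalize the $\mathcal P_\la$ so that $(e_i\ot1)\mathcal P_\la u=\mathcal P_{\tilde\la}\tilde u$ along every edge. If $l_1=l_2$, the projections satisfy this condition.

In $V_2\ot V_1(z)$, the factor in \eqref{eq:key} becomes $1-\xi z^{-1}$. Applying $\cR_{l_1,l_2}(z)$ to \eqref{eq:key} gives
\[
\frac{\rho_\la}{\rho_{\tilde\la}}=\frac{z^{-1}-\xi}{1-\xi z^{-1}}=\frac{1-\xi z}{z-\xi}.
\]
Together with $\rho_{\la^0}=1$, this yields the formulas.
\end{proof}

The poles of the $\rho_\la$ form the set $\mathcal Z^{l_1,l_2}$. This proves Theorem \ref{thm:main}(3).

\section{Irreducible representations in $\Oh(\e)$}\label{sec:irr}

Let $\bm\la\in\mathcal P^+$ and $V_i=\W_{l_i,\e}(c_i)$. Put
\[
M=V_\ell\ot\dots\ot V_1,\qquad M'=V_\ell\ot\dots\ot V_2,
\]
and let $\bm\la'$ be $\bm\la$ without $l_1$ and $c_1$. The maps $\cR_{l_1,l_j}(c_1/c_j)$ for $j>1$ are defined, by Theorem \ref{thm:spectral}. Let $R:V_1\ot M'\to M$ be their composition. By the definition of $\W_\e(\bm\la)$,
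\begin{equation}\label{eq:induct}
\W_\e(\bm\la)=R\bigl(V_1\ot\W_\e(\bm\la')\bigr).
\end{equation}
This module lies in $\Oh(\e)$. Truncation is exact and monoidal and preserves the normalized $R$ matrices, so $\tr_{\e'}\W_\be(\bm\la)=\W_{\e'}(\bm\la)$. The next two results complete the proof of Theorem \ref{thm:main}.

\begin{thm}\label{thm:fusion}
Every nonzero submodule $N$ of $M$ contains $\W_\e(\bm\la)$. Hence $\W_\e(\bm\la)$ is zero or the simple socle of $M$.
\end{thm}
\begin{proof}
We use induction on $\ell$. The case $\ell=1$ holds because $V_1$ is irreducible. Let
\[
T(z):\W_{l_1,\e}(z)\ot M\longrightarrow M\ot\W_{l_1,\e}(z)
\]
be the composition of the maps $\cR_{l_1,l_j}(z/c_j)$ for $j=\ell,\dots,1$. By (N3) and \eqref{eq:norm}, $T(z)$ is a scalar multiple of $\cR^{\rm univ}$. The form of $\Theta$ shows that $\cR^{\rm univ}$ preserves the submodule $N$. So the matrix entries of $T(z)$ from $V_1\ot N$ to $(M/N)\ot V_1$ are zero.

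All entries of $T(z)$ are rational functions which are regular at $z=c_1$. Since $\cR_{l_1,l_1}(1)={\rm id}$, we have $T(c_1)=R\ot1$. Therefore
\begin{equation}\label{eq:incl}
(R\ot1)(V_1\ot N)\subset N\ot V_1.
\end{equation}
Let $N'$ be the smallest subspace of $M'$ with $N\subset N'\ot V_1$. It is nonzero and graded by weights. The formulas for $\Delta(e_i)$ and $\Delta(f_i)$ show that it is a submodule. Applying linear forms to the last factor in \eqref{eq:incl} gives $R(V_1\ot N')\subset N$. By induction $N'\supset\W_\e(\bm\la')$, and \eqref{eq:induct} finishes the proof.
\end{proof}

\begin{prop}\label{prop:nonzero}
If $\bm l^+\in\cP_\e$, then $\W_\e(\bm\la)$ contains $\V_\e^{\bm l^+}$, and so is nonzero.
\end{prop}
\begin{proof}
Let $\be_1$ be an alternating sequence of the same type, of length $2m_1+1$, where $m_1\ge\max(m,l_1,\dots,l_\ell)$. Let $o$ be its subsequence of $1$'s. For $o$, the weight $\La_{\la,o}$ records the column lengths of $\la$. Hence the product of the highest weight vectors of two fundamental representations has type $\la^0$, and the product of all $\ell$ of them has type $\bm l^+$.

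By our normalization, each $R$ matrix exchanges two such vectors, up to a nonzero constant. So $\W_o(\bm\la)$ contains $\V_o^{\bm l^+}$. By Theorem \ref{thm:finite}, $\W_{\be_1}(\bm\la)$ contains $\V_{\be_1}^{\bm l^+}$.

Now delete interior letters to pass from $\be_1$ to $\be$, and then truncate to $\e$. This preserves the fundamental representations. By Lemma \ref{lem:generic}, it preserves the normalized $R$ matrices up to nonzero constants. Theorem \ref{thm:finite} gives the claim.
\end{proof}

\section{Remarks}\label{sec:rem}

\subsection{Comparison of statements}
In type $\fd$, the set of excluded ratios written in \cite[Section 7.4]{KLO} also contains $q^{l_1+l_2+2}$, which is not a pole. So our $\mathcal P^+$ contains the parameter set used there. The constant factors in the spectral decomposition of \cite{KLO} are absorbed in our normalization of $\mathcal P_\la$.

In \cite{KLO}, the truncation functors are induced by algebra homomorphisms $\U_{\e'}\to\U_\be$. We have not reproved the existence of these homomorphisms. The functors depend only on the action on truncated modules, which Proposition \ref{prop:serre} provides.

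\subsection{Other normalizations}
The proof of Theorem \ref{thm:fusion} uses the condition $\bm\la\in\mathcal P^+$ only through regularity at the points $c_i/c_j$. It remains valid if each $\cR_{l_i,l_j}(z)$ with $i<j$ is multiplied by a scalar rational function which makes it regular at $c_i/c_j$. This covers the renormalized modules $\W^\diamond_\e$ of \cite[Section 6.3]{KLO}.

If neither $x/y$ nor $y/x$ lies in $\mathcal Z^{l_1,l_2}$, then $\cR_{l_1,l_2}(x/y)$ is invertible. By Theorem \ref{thm:fusion}, the product $\W_{l_1,\e}(x)\ot\W_{l_2,\e}(y)$ is then irreducible if it is nonzero.

\subsection{The finite-dimensional side}
For $\e=\ove$, the modules $\W_{l,\e}(x)$ are finite-dimensional and irreducible over the finite type subalgebra. Their highest weights show that they are the two spin representations in type $\fc$. In type $\fd$, those with $l<m$ are the fundamental representations of highest weight $\varpi_{m-l}$. The one with $l=m$ is trivial, and those with $l>m$ are zero.

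\end{document}
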